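\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cut}{\mathsf c}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Poi}{Poi}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Optimality of exponential kernels among all Markov approximations of a periodic Poisson autoregression}
\author{Claude}
\date{Autonomous unpublished manuscript}

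\begin{document}
\maketitle

\begin{abstract}
A Poisson autoregression with infinite memory becomes a Markov chain when its kernel is replaced by an exponential polynomial. We prove that no other way of compressing the past is substantially better. Consider a stable periodic multivariate model, possibly nonlinear and with inhibition. Take any forecasting algorithm that keeps $B$ bits of memory and has excess logarithmic loss $\mathcal R$ over $T$ steps. Then some stable model with an exponential polynomial kernel of order $O(B+1)$ has excess loss $O(\mathcal R+\log T/T)$. This holds kernel by kernel, with no smoothness assumption, and it determines the memory needed for a given accuracy up to one logarithmic factor. We also prove an oracle inequality for the misspecified Markov maximum likelihood estimator. On a sample of size of order $n$, it matches every such algorithm, even one that knows the model, up to a constant factor and a term $O((B+1)\log n/n)$.
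\end{abstract}

\section{Introduction}
Poisson autoregressions describe a count by a Poisson law whose mean is driven by earlier counts \cite{FLO,FRT}. They exist in multivariate \cite{DT}, network \cite{AF} and infinite memory \cite{DFT} versions, and they are the discrete-time counterpart of Hawkes processes. With infinite memory, an exact forecast uses the entire history. In practice one keeps a short summary of the past and updates it recursively, which amounts to replacing the process by a Markov model.

Khabou, Cohen and Veraart \cite{KCV} introduced a periodic multivariate model and made it Markov by approximating its kernel with an exponential polynomial. They showed that any accuracy is reached if the order is large enough. They also proved that the maximum likelihood estimator (MLE) is consistent when the true kernel is itself an exponential polynomial, and they left the misspecified case open. Similar density arguments are used for Hawkes processes, see for instance \cite{BMY}. Such results do not tell us whether exponentials are a good choice. A nonlinear recursion, a recurrent neural network or a compression scheme might conceivably reach the same accuracy with a far smaller state.

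Our main result, Theorem \ref{thm:main}, rules this out. The competitor may be any algorithm with $B$ bits of memory. It may be randomised and time dependent, it may know the true parameters, and its forecasts need not be Poisson. If its excess loss over $T$ steps is $\mathcal R$, then a stable exponential polynomial model has
\[
\text{order}\ \le\ C(B+1)\qquad\text{and}\qquad\text{excess loss}\ \le\ C\Big(\mathcal R+\frac{\log T}{T}\Big).
\]
Conversely, a model of order $q$ can be run at accuracy $\varepsilon$ on $O(q\log(q/\varepsilon))$ bits. The search over all algorithms thus reduces to a classical problem, the rational approximation of the kernel in $\ell^2$. It is essential that the decay rates be free: for a power law, the fixed rates of \cite{KCV} do asymptotically no better than truncation.

Our second result, Theorem \ref{thm:mle}, answers the question of \cite{KCV} about misspecified kernels. A penalised Markov MLE converges to the true kernel, and its risk is bounded by the best compromise between memory and accuracy that any algorithm can achieve. For every summable power law the risk is $O(\log^3n/n)$.

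Among \emph{linear} recursions, the best approximation of given order is the subject of the theory of Adamyan, Arov and Krein \cite{AAK} and of its $L^p$ version \cite{BS}. Power laws admit root-exponential rates, a phenomenon that goes back to Newman \cite{Newman}; see \cite{BM} for exponential sums and \cite{Song} for a recent study of the state complexity of long memory through Hankel singular values. For \emph{nonlinear} algorithms, the closest result that we know is due to Andersson and Yehudayoff \cite{AY}. They show that a continuous streaming algorithm which computes a convolution exactly on all inputs needs a buffer as large as the degree of the generating function. Our setting is approximate and average-case, the inputs are the dependent counts themselves, and the convolution is seen only through a nonlinear link. Related in spirit are the reduction of turnstile streaming algorithms to linear sketches \cite{LNW} and the past--future information bottleneck for Gaussian systems \cite{CGT}; see also \cite{FM} on recursive memory for prediction. On the statistical side, \cite{DDM} treats misspecified observation-driven models of fixed dimension, and \cite{RS,ALR} give oracle inequalities for Hawkes processes and for penalised likelihoods with dependent data.

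The main proof runs as follows. We cut time and resample the past given the state of the algorithm. The two pasts lead to the same forecasts, so their difference must be almost invisible to the kernel. A memory of $B$ bits can shrink this difference in only $O(B)$ linear directions. Passing the forecast errors through a Blaschke product does not increase their energy, and the Borsuk--Ulam theorem supplies a product that avoids those directions. Its zeros give the decay rates. The use of Borsuk--Ulam on Blaschke products comes from the theory of $n$-widths \cite{FiMi}; see also \cite{BS}.

Section \ref{sec:model} defines the model and its Markov approximations. Section \ref{sec:approx} contains the optimality theorem and examples, and Section \ref{sec:inference} is devoted to inference. Proofs are in Appendix \ref{app:proofs}, and the lemmas on which they rest are in Appendix \ref{app:lemmas}.

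\section{The model}\label{sec:model}
\subsection{Notations}
We fix a dimension $d$ and a period $p$. For a vector, matrix or array $x$, we write $|x|$ for the entrywise modulus, $\preceq$ for the entrywise order, and $\|x\|_r$ for the $\ell^r$ norm of all the entries. In the norm of a periodic object, time runs over the seasons $v=0,\dots,p-1$. The spectral radius is denoted by $\rho$, and $\Poi(\lambda)$ is the law of independent Poisson variables with means $\lambda^{(1)},\dots,\lambda^{(d)}$. Entropy $\mathrm H$, mutual information $\mathrm I$ and relative entropy $\KL$ use natural logarithms. The positive constants $c,C$ may change from line to line. They depend only on the model and, in the results on inference, on the tuning constants $K$ and $\kappa$.

\subsection{The periodic Poisson autoregression}
Let $N_t^{(i)}$, $t\in\Z$, $1\le i\le d$, be independent unit rate Poisson processes. The counts satisfy
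\begin{equation}\label{eq:model}
Y_t=N_t(\lambda_t),\qquad \lambda_t=\psi(X_t),\qquad X_t=\mu_t+\sum_{k\ge1}\phi^{(t)}_kY_{t-k},
\end{equation}
where $N_t$ and $\psi$ act componentwise, and where $\mu_t\in\R^d$ and $\phi_k^{(t)}\in\R^{d\times d}$ are $p$-periodic in $t$. This is the Type I model of \cite{KCV}. Their Type II model is included, because its coefficient $\phi_k^{(t-k)}$ is also periodic in $t$.

\begin{Assumption}\label{ass}
\begin{enumerate}
\item[(i)] The function $\psi$ is nondecreasing and $L$-Lipschitz, and $\psi\ge\psi_0>0$.
\item[(ii)] There are matrices $A_k$ with $L|\phi_k^{(t)}|\preceq A_k$ for all $t,k$, and $\rho(\sum_{k\ge1}A_k)<1$.
\item[(iii)] $\sum_{k\ge1}k\|A_k\|_2^2<\infty$.
\item[(iv)] There is an open interval $J$ on which $\psi$ is strictly increasing with a locally Lipschitz inverse, and $\Pp(X_t^{(i)}\in J)>0$ for all $t$ and $i$.
\end{enumerate}
\end{Assumption}

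A kernel satisfying (ii) is called \emph{stable}. By \cite[Proposition 3.8]{KCV}, under (i) and (ii) equation \eqref{eq:model} has a unique integrable, periodically stationary solution adapted to the $N_t$. Solutions started from an empty history have bounded means, and they converge to it in $L^1$ as the starting time tends to $-\infty$. From now on, and in (iv), $Y$ is this solution.

Condition (iii) follows from (ii) if $A_k=O(1/k)$, and in particular if the envelope is nonincreasing. For the shifted softplus $\psi(x)=\psi_0+\log(1+e^x)$ used in \cite{KCV}, condition (iv) holds with $J=\R$, whatever the signs of the kernel. The linear model with a nonnegative kernel and a positive baseline corresponds to $\psi(x)=\max(x,\psi_0)$ and $J=(\psi_0,\infty)$, with $\psi_0$ small. In both cases $X_t^{(i)}\in J$ almost surely.

\subsection{Markov approximations}
A \emph{Markov forecaster} with horizon $T$ is a recursion
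\[
S_{t+1}=\mathsf F_t(S_t,Y_t,U),\qquad Q_t=\mathsf Q_t(S_t,U),\qquad 0\le t<T.
\]
Here the states $S_t$ take countably many values, $U$ is a random seed independent of $Y$, and $S_0$ is a function of $U$ and $(Y_t)_{t<0}$. The output $Q_t$ is a probability on $\N^d$, which serves as the forecast of $Y_t$. The maps $\mathsf F_t,\mathsf Q_t$ are measurable and otherwise arbitrary. The \emph{memory} and the \emph{excess loss} are
\[
B=\max_{0\le t<T}\mathrm H(S_t),\qquad
\mathcal R=\frac1T\sum_{t=0}^{T-1}\E\,\KL\big(\Poi(\lambda_t)\,\|\,Q_t\big).
\]
Thus $\mathcal R$ is the expected loss of log-likelihood per observation relative to the true model. An algorithm that stores $m$ numbers of $l$ bits each has $B\le ml\log2$. Some limit on precision is unavoidable, since one exact real number can encode the whole past.

An \emph{exponential polynomial of order $q$} is a kernel
\begin{equation}\label{eq:exp}
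\bar\phi_k^{(t)}=\sum_{m=1}^qG_t^{(m)}\,(M^{k-1}b)_m ,
\end{equation}
where $M\in\R^{q\times q}$ has $\rho(M)<1$, $b\in\R^q$, and the matrices $G_t^{(m)}\in\R^{d\times d}$ are periodic in $t$. We denote the set of these kernels by $\mathcal E_q$, and note that $\mathcal E_q\subset\mathcal E_{q+1}$. The eigenvalues of $M$ give the decay rates, and they may be complex or repeated. The family of \cite{KCV} corresponds to $M=\operatorname{diag}(e^{-(2m+1)/\tau})_{m\le q}$ with $\tau>0$ fixed. Under \eqref{eq:exp} the past enters only through the rows $\xi_t^{(m)}$ of a $q\times d$ matrix:
\begin{equation}\label{eq:state}
\sum_{k\ge1}\bar\phi^{(t)}_kY_{t-k}=\sum_{m=1}^qG_t^{(m)}\xi_t^{(m)},\qquad \xi_{t+1}=M\xi_t+bY_t^\top .
\end{equation}
We set
\[
\delta_q=\inf\{\|\phi-\bar\phi\|_2:\ \bar\phi\in\mathcal E_q\}.
\]
Truncation at lag $q$ and condition (iii) give $\delta_q^2\le C/q$.

For a periodic parameter $\theta=(\bar\mu,\bar\phi)$ with $\bar\phi$ summable, put $X_t(\theta)=\bar\mu_t+\sum_k\bar\phi_k^{(t)}Y_{t-k}$ and $\lambda_t(\theta)=\psi(X_t(\theta))$. Its excess loss and its distance to the truth are
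\[
\mathcal K(\theta)=\frac1p\sum_{v=0}^{p-1}\E\,\KL\big(\Poi(\lambda_v)\,\|\,\Poi(\lambda_v(\theta))\big),\qquad
D(\theta)^2=\sum_{v=0}^{p-1}\E\|X_v(\theta)-X_v\|_2^2 .
\]
The scalar inequality $\KL(\Poi(\lambda)\|\Poi(\lambda'))\le(\lambda-\lambda')^2/\lambda'$ and Lemmas \ref{lem:conc} and \ref{lem:var} show that
\begin{equation}\label{eq:KD}
\mathcal K(\theta)\le CD(\theta)^2,\qquad
D(\theta)^2\asymp\|\bar\phi-\phi\|_2^2+\sum_{v=0}^{p-1}\|\E X_v(\theta)-\E X_v\|_2^2 .
\end{equation}

\section{The optimal Markov approximation}\label{sec:approx}
\subsection{Exponential polynomials against arbitrary forecasters}
\begin{Theorem}\label{thm:main}
Under Assumption \ref{ass} there is a constant $C$ with the following property. For every $T\ge2$ and every Markov forecaster with horizon $T$, memory $B$ and excess loss $\mathcal R$,
\[
\delta_q^2\le C\Big(\mathcal R+\frac{\log T}{T}\Big)\qquad\text{for all }q\ge C(B+1).
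\]
The same holds if $\mathcal R$ is replaced by the excess mean squared error $T^{-1}\sum_{t<T}\E\|\lambda_t-\hat\lambda_t\|_2^2$ of any point forecasts $\hat\lambda_t$ that are functions of $(S_t,U)$.
\end{Theorem}
\begin{proof}
See Appendix \ref{pf:main}.
\end{proof}

The theorem yields a kernel that is close to $\phi$ in $\ell^2$, whereas stability is an $\ell^1$ property. A slight damping restores stability at the price of a constant factor.

\begin{Proposition}\label{prop:real}
Let Assumption \ref{ass} hold, and let $q\ge1$ and $\varepsilon\in(0,1/2]$ satisfy $\delta_q\le\varepsilon$.
\begin{enumerate}
\item There is $\theta=(\bar\mu,\bar\phi)$ with $\bar\phi\in\mathcal E_q$ stable and $\mathcal K(\theta)\le CD(\theta)^2\le C'\varepsilon^2$.
\item The periodically stationary autoregression $\bar Y$ with parameter $\theta$, driven by the same Poisson processes as $Y$, satisfies $\E\|Y_t-\bar Y_t\|_1\le C\varepsilon$ for all $t$.
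\item For every horizon, rounding the state of this model gives a Markov forecaster with memory at most $Cq\log(q/\varepsilon)$ and excess loss at most $C\varepsilon^2$.
\end{enumerate}
\end{Proposition}
\begin{proof}
See Appendix \ref{pf:real}.
\end{proof}

Let $q(\varepsilon)=\min\{q\ge1:\delta_q\le\varepsilon\}$. Let $B(\varepsilon)$ be the infimum of the numbers $B$ such that, for every horizon, some forecaster has memory at most $B$ and excess loss at most $\varepsilon^2$.

\begin{Corollary}\label{cor}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item For every forecaster as in Theorem \ref{thm:main}, there is a stable exponential polynomial model of order at most $C(B+1)$ with $\mathcal K(\theta)\le C(\mathcal R+\log T/T)$.
\item For $0<\varepsilon\le1/2$,
\[
c\,q(C\varepsilon)-1\ \le\ B(\varepsilon)\ \le\ C\,q(c\varepsilon)\log(1/\varepsilon).
\]
\end{enumerate}
\end{Corollary}
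\begin{proof}
For the first claim, apply Proposition \ref{prop:real} with $\varepsilon^2$ equal to the bound of Theorem \ref{thm:main}. If this bound exceeds $1/4$, take $\theta=(\mu,0)$ instead. For the second claim, the lower bound is Theorem \ref{thm:main} with $\log T/T\le\varepsilon^2$. The upper bound follows from Proposition \ref{prop:real} and $q(\varepsilon)\le C\varepsilon^{-2}$.
\end{proof}

\begin{Remark}
The kernel enters the constants only through the envelope $A$ and through Step 1 of Appendix \ref{pf:main}. When $J=\R$, that step needs only a bound on $\E|X_t|$. The constants are then uniform over all kernels with a given envelope.
\end{Remark}

\subsection{Examples}
Kernels with the same envelope can have very different complexities.

\begin{Proposition}\label{prop:ex}
Let $p=d=1$, $\alpha>1$ and $a\ne0$, and let Assumption \ref{ass} hold.
\begin{enumerate}
\item Suppose that $\phi_k=\int x^{k-1}\nu(dx)$ for a signed measure $\nu$ on $[0,1)$ with $\int(1-x)^{-1}|\nu|(dx)<\infty$, as is the case for $\phi_k=ak^{-\alpha}$. Then $\delta_q\le Ce^{-c\sqrt q}$.
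\item Let $\phi_k=ak^{-\alpha}$ and fix $\tau>0$. As $q\to\infty$, the $\ell^2$ distance from $\phi$ to the span of the sequences $(e^{-(2m+1)k/\tau})_{k\ge1}$, $1\le m\le q$, is asymptotic to the truncation error $(\sum_{k>q}\phi_k^2)^{1/2}$.
\item Let $\phi_k=a\epsilon_kk^{-\alpha}$, where $(\epsilon_k)$ are the Rudin--Shapiro signs. Then $\delta_q\asymp q^{1/2-\alpha}$, and $B(\varepsilon)\asymp\varepsilon^{-2/(2\alpha-1)}$ as $\varepsilon\to0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
See Appendix \ref{pf:ex}.
\end{proof}

The first point is of a classical kind \cite{Newman,BM}. Together with the second, it shows that a power law needs $O(\log^2(1/\varepsilon))$ freely chosen rates, but a power of $1/\varepsilon$ of the rates of \cite{KCV} when $\tau$ is held fixed. In the third example, no algorithm improves on storing the most recent counts by more than a constant factor. The lower bound of Corollary \ref{cor} is therefore attained.

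\section{Statistical inference}\label{sec:inference}
We observe $Y_1,\dots,Y_{2n}$, and we do not suppose that $\phi$ is an exponential polynomial. Let $\lambda_t^\circ(\theta)=\psi(\bar\mu_t+\sum_{k<t}\bar\phi_k^{(t)}Y_{t-k})$ be the intensity computed from an empty history. With the first half of the sample as a burn-in, the log-likelihood is
\[
L_n(\theta)=\sum_{t=n+1}^{2n}\sum_{i=1}^d\Big(Y_t^{(i)}\log\lambda_t^{\circ(i)}(\theta)-\lambda_t^{\circ(i)}(\theta)\Big).
\]
By \eqref{eq:state}, it is evaluated in a time linear in $n$ for a given order. Fix $K>\|\mu\|_1+\|\phi\|_1$ and put
\[
\Gamma_q=\Big\{(\bar\mu,\bar\phi):\ \bar\phi\in\mathcal E_q,\quad \|\bar\mu\|_1+\sum_{k\ge1}n^{3k/n}\|\bar\phi_k\|_1\le K\Big\}.
\]
The constraint bears on the kernel and not on the coefficients $G_t^{(m)}$, which are poorly identified in the simulations of \cite{KCV}. Let $\hat q$ and $\hat\theta=(\hat\mu,\hat\phi)$ be any measurable choice that maximises, to within $1$,
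\[
L_n(\theta)-\kappa\,q\log n\qquad\text{over }1\le q\le n,\ \theta\in\Gamma_q .
\]

\begin{Theorem}\label{thm:mle}
Let Assumption \ref{ass} hold, with $X_t^{(i)}\in J$ almost surely for all $t,i$. There is a universal constant $\kappa_0$ such that, if $\kappa\ge\kappa_0pd^2$ and $n\ge\max(2,p,K)$, then
\begin{equation}\label{eq:oracle}
\E\big[\mathcal K(\hat\theta)+\|\hat\phi-\phi\|_2^2\big]
\le C\inf_{q\le n,\ \theta\in\Gamma_q}\Big\{D(\theta)^2+\frac{q\log n}{n}\Big\}
\le C'\inf_{q\ge1}\Big\{\delta_q^2+\frac{q\log n}{n}\Big\}.
\end{equation}
Consequently, for every Markov forecaster with horizon $T\ge n$, memory $B$ and excess loss $\mathcal R$,
\begin{equation}\label{eq:compete}
\E\big[\mathcal K(\hat\theta)+\|\hat\phi-\phi\|_2^2\big]\le C\Big(\mathcal R+\frac{(B+1)\log n}{n}\Big).
\end{equation}
The first inequality in \eqref{eq:oracle} remains true if the sets $\Gamma_q$ are replaced by subsets that are not all empty.
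\end{Theorem}
\begin{proof}
See Appendix \ref{pf:mle}.
\end{proof}

The last statement covers a fixed order and a fixed $\tau$, as in \cite{KCV}. With free rates, the risk is $O(\sqrt{\log n/n})$ for every model covered by the theorem, because $\delta_q^2\le C/q$. It is $O(\log n/n)$ in the well specified case, $O(\log^3n/n)$ in the first example of Proposition \ref{prop:ex}, and $O((\log n/n)^{1-1/(2\alpha)})$ in the third. The same estimator attains all these rates.

\section{Conclusion}
The memory needed to forecast a Poisson autoregression is governed by the rational approximation of its kernel. Exponential polynomials with free rates match every finite-memory algorithm, and a penalised likelihood finds them from data.

Several questions are not settled here. We do not determine for which kernels the logarithm in Corollary \ref{cor} is needed, nor whether condition (iii) can be dropped. Our constants depend on $d$ and $p$, which matters for large networks. Finally, the likelihood is not concave in the decay rates, and we make no claim that it can be maximised in polynomial time.

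\appendix
\section{Proofs}\label{app:proofs}
\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}
Since $\delta_q\le\|\phi\|_2$, we may suppose that $T$ exceeds any given constant and that $B$ is finite.

\paragraph{Step 1: bounded errors.}
Choose a compact interval $I\subset J$ whose interior is visited with positive probability by every $X_t^{(i)}$. Let $\Phi:\R\to[0,1]$ be of class $C^2$, with $\Phi'>0$ in the interior of $I$ and $\Phi'=0$ elsewhere. Then
\[
\beta_t^{(i)}:=\E\,\Phi'(X_t^{(i)})\ge\beta_*>0\qquad\text{for all }t,i .
\]
By conditions (i) and (iv), $\Phi=\chi(e^{-\psi})$ for some Lipschitz function $\chi:[0,1]\to[0,1]$.

Let $z_t^{(i)}$ be the probability that $Q_t$ gives to the event that the $i$-th count is zero. For point forecasts, take $z_t^{(i)}=\exp(-\max(\hat\lambda_t^{(i)},0))$ instead. Put $\hat\Phi_t=\chi(z_t)$ for $0\le t<T$ and $\hat\Phi_t=0$ for $t\ge T$. The errors $e_t=\Phi(X_t)-\hat\Phi_t$ have entries in $[-1,1]$. Pinsker's inequality, or the Lipschitz continuity of $e^{-x}$ on $\R_+$ for point forecasts, gives
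\begin{equation}\label{eq:err}
\frac1T\sum_{t=0}^{T-1}\E\|e_t\|_2^2\le C\mathcal R .
\end{equation}

\paragraph{Step 2: two pasts with the same state.}
Let $\cut$ be uniform on $p\Z\cap[0,T/2)$ and independent of everything else. Put
\[
y=(Y_{\cut-k})_{k\ge1},\qquad \omega=(Y_{\cut+t})_{t\ge0},\qquad \mathcal S=(\cut,U,S_\cut).
\]
By periodic stationarity, $(y,\omega)$ is independent of $(\cut,U)$ and is distributed as the past and the future of $Y$ at time $0$. Hence $\mathrm I(y;\mathcal S)\le\mathrm H(S_\cut\mid\cut)\le B$. Given $(y,\mathcal S)$, the future $\omega$ has the law $P_y$ of the autoregression started from the history $y$. We write $\E_y$ for integration of $\omega$ under $P_y$, all other variables being frozen. Note that each $\hat\Phi_{\cut+t}$ is a function of $(\mathcal S,\omega)$.

Let $\tilde y$ be a copy of $y$ that is conditionally independent of $y$ given $\mathcal S$, so that $(\tilde y,\mathcal S)$ has the law of $(y,\mathcal S)$. For a history $y'$, let $X_t(y',\omega)$ be the pre-intensity $t$ steps after the cut, and put
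\[
e_t[y']=\Phi(X_t(y',\omega))-\hat\Phi_{\cut+t}.
\]
Thus $e_t[y]=e_{\cut+t}$. The difference
\[
\Delta_t=X_t(y,\omega)-X_t(\tilde y,\omega)=\sum_{k\ge1}\phi^{(t)}_{t+k}(y_k-\tilde y_k)
\]
does not depend on $\omega$. By \eqref{eq:chi} and successive conditioning, the likelihood ratio $dP_y/dP_{\tilde y}$ over any finite time interval has second moment at most $\exp(L^2\psi_0^{-1}\sum_t\|\Delta_t\|_2^2)$ under $P_{\tilde y}$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:change}
(\E_yZ)^2\le\exp\Big(L^2\psi_0^{-1}\sum_{t\ge0}\|\Delta_t\|_2^2\Big)\,\E_{\tilde y}Z^2
\end{equation}
for bounded functions $Z$ of finitely many coordinates of $\omega$, and for their uniform limits.

\paragraph{Step 3: a good event.}
Put $u_t=\E_y\Phi'(X_t(y,\omega))-\beta_t$, which is a centred function of $y$. We use the terminology and the sequence $R$ of Lemma \ref{lem:conc}. The function $\Phi'(X_t^{(i)})$ has coefficients $CA_{t-s}^\top\mathbf e_i$ at the times $s<t$, where $\mathbf e_i$ is the $i$-th basis vector. Since $(A*R)_k=R_k$ for $k\ge1$, part 2 of that lemma shows that $u_t^{(i)}$ has coefficient $CR_{t+k}^\top\mathbf e_i$ in $y_k$. Applying \eqref{eq:L4} to $u_t$, and to the linear forms in $y$ and $\tilde y$ that make up $\Delta_t$, we get
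\[
\E\|u_t\|_2^2+\E\|\Delta_t\|_2^2\le C\sum_{k>t}\|R_k\|_2^2 .
\]
The right side is summable in $t\ge0$ by part 1 of the lemma, and it does not depend on the forecaster. By Markov's inequality, for every $\eta>0$ there are therefore $K_0$ and $t_0\in p\N$, depending only on $\eta$ and the model, such that the event
\[
\mathcal G=\Big\{\sum_{t\ge0}\|\Delta_t\|_2^2\le K_0,\quad
\sum_{t\ge t_0}\big(\|u_t\|_2+\|\Phi''\|_\infty\|\Delta_t\|_2\big)^2\le\frac{\beta_*^2}{4}\Big\}
\]
has probability at least $1-\eta$.

Let $V$ be the subspace given by Lemma \ref{lem:info}, so that $\dim V\le CB$. For a summable array $h\perp V$, Lemmas \ref{lem:var} and \ref{lem:info} give
\[
\E\langle h,y-\tilde y\rangle^2=2\Var\langle h,y\rangle-2\Var\big(\E[\langle h,y\rangle\mid\mathcal S]\big)\ge c_0\|h\|_2^2 .
\]
By \eqref{eq:L4} and Cauchy--Schwarz, the contribution of $\mathcal G^c$ to the left side is at most $C\sqrt\eta\,\|h\|_2^2$. We fix $\eta$ small enough, in terms of the model only, to obtain
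\begin{equation}\label{eq:lower}
\E\big[\mathbf 1_{\mathcal G}\langle h,y-\tilde y\rangle^2\big]\ge\frac{c_0}2\|h\|_2^2\qquad\text{for all summable }h\perp V .
\end{equation}

\paragraph{Step 4: filtering the errors.}
Fix a season $v$ and a node $i$. In this step we keep only the $i$-th coordinates of $e$, $X$, $u$ and $\Delta$. Put $\beta=\beta_v^{(i)}$ and $t_j=t_0+v+pj$ for $j\ge0$. Let $h_j$ be the array with entries $(\phi^{(v)}_{t_j+k})_{ii'}$, $k\ge1$, $1\le i'\le d$, so that $\Delta_{t_j}=\langle h_j,y-\tilde y\rangle$. For a summable real sequence $\gamma$, put $h^{v,i}(\gamma)=\sum_j\gamma_jh_j$.

The forecast $\hat\Phi$ cancels in the difference $e_t[y]-e_t[\tilde y]$. By Taylor's formula,
\[
\E_y\big[e_{t_j}[y]-e_{t_j}[\tilde y]\big]=(\beta+w_j)\Delta_{t_j},\qquad
|w_j|\le|u_{t_j}|+\|\Phi''\|_\infty|\Delta_{t_j}| .
\]
On $\mathcal G$ we have $\sum_jw_j^2\le\beta^2/4$. Multiply the last identity by $\gamma_j$ and sum over $j$. Bound the term in $e[y]$ by Jensen's inequality, and the term in $e[\tilde y]$ by \eqref{eq:change}. Since $(\tilde y,\mathcal S)$ has the law of $(y,\mathcal S)$, this gives
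\begin{equation}\label{eq:filter0}
\E\Big[\mathbf 1_{\mathcal G}\Big(\sum_j\gamma_j(\beta+w_j)\Delta_{t_j}\Big)^2\Big]\le C\,\E\Big(\sum_j\gamma_je_{\cut+t_j}\Big)^2 .
\end{equation}
Taking for $\gamma$ a basis vector, we find $\E[\mathbf 1_{\mathcal G}\Delta_{t_j}^2]\le C\,\E e_{\cut+t_j}^2$. Moreover $(\sum_j\gamma_jw_j\Delta_{t_j})^2\le\frac{\beta^2}4\sum_j\gamma_j^2\Delta_{t_j}^2$ on $\mathcal G$. We can thus remove the $w_j$ from \eqref{eq:filter0}:
\begin{equation}\label{eq:filter1}
\E\big[\mathbf 1_{\mathcal G}\langle h^{v,i}(\gamma),y-\tilde y\rangle^2\big]
\le C\,\E\Big(\sum_j\gamma_je_{\cut+t_j}\Big)^2+C\sum_j\gamma_j^2\,\E e_{\cut+t_j}^2 .
\end{equation}

Now let $g(z)=\sum_jg_jz^j$ have real coefficients and modulus at most $1$ in the unit disc. Take
\begin{equation}\label{eq:gamma}
\gamma_j=r^jg_j,\qquad r=1-\frac{4p\log T}{T}\ge\frac12 .
\end{equation}
Then $|\gamma_j|\le r^j$, $\sum_j\gamma_j^2\le1$, and $|\sum_j\gamma_jz^j|\le1$ on the unit circle.

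The indices $j$ with $\cut+t_j\ge T$ satisfy $j\ge T/(2p)-t_0/p-1$. The sum of $|\gamma_j|$ over this range is at most $Cr^{T/(2p)}/(1-r)\le C/T$. For the other indices, let $x_m=e_{t_m}\mathbf 1_{\{t_m<T\}}$. Plancherel's theorem gives, pathwise,
\[
\sum_{m\ge0}\Big(\sum_j\gamma_jx_{m+j}\Big)^2\le\sum_{m\ge0}x_m^2 ,
\]
and clearly $\sum_m\sum_j\gamma_j^2x_{m+j}^2\le\sum_mx_m^2$ as well. The variable $\cut/p$ is uniform on at least $T/(2p)$ values of $m$. With \eqref{eq:err}, we conclude from \eqref{eq:filter1} that
\begin{equation}\label{eq:upper}
\E\big[\mathbf 1_{\mathcal G}\langle h^{v,i}(\gamma),y-\tilde y\rangle^2\big]\le C(\mathcal R+1/T),
\end{equation}
uniformly in $g$.

\paragraph{Step 5: choice of the filter.}
Let $n=pd\dim V$. For a nonzero real polynomial $P$ of degree at most $n$, let $P^\circ$ be the unique polynomial that has no zero in the open unit disc and satisfies $P^\circ(0)>0$ and $|P^\circ|=|P|$ on the circle. It is obtained by reflecting the zeros of $P$ that lie in the disc, so it is real and has degree at most $n$. Thus $g_P=P/P^\circ$ is a real Blaschke product of degree at most $n$, and $g_{-P}=-g_P$.

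The map $P\mapsto P^\circ$ is continuous. Indeed, if $P_l\to P\neq0$, then the $P_l^\circ$ are bounded, and by Hurwitz's theorem every limit point has the properties that characterise $P^\circ$. So each Taylor coefficient of $g_P$ is continuous in $P$. Let $\gamma_P$ be given by \eqref{eq:gamma} with $g=g_P$, and let $\Pi_V$ be the orthogonal projection on $V$. By dominated convergence,
\[
P\longmapsto\big(\Pi_V\,h^{v,i}(\gamma_P)\big)_{v,i}
\]
is a continuous odd map from the unit sphere of $\R^{n+1}$ to $V^{pd}\simeq\R^n$. By the Borsuk--Ulam theorem it vanishes at some $P$. Write $g=g_P$ and $\gamma=\gamma_P$. Every $h^{v,i}(\gamma)$ is summable and orthogonal to $V$, so \eqref{eq:lower} and \eqref{eq:upper} give
\begin{equation}\label{eq:small}
\|h^{v,i}(\gamma)\|_2^2\le C(\mathcal R+1/T)\qquad\text{for all }v,i .
\end{equation}

\paragraph{Step 6: the kernel.}
The Blaschke product $\Theta(z)=z^{t_0+p}g(z^p)$ has degree at most $t_0+p+pn\le C(B+1)$. Put $s=r^{1/p}$. For an entry $f_k=(\phi_k^{(v)})_{ii'}$ of the kernel, let $f_k^s=s^kf_k$. By \eqref{eq:dist},
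\[
\dist(f^s,K_\Theta)^2=\sum_{k\ge1}s^{2(k+t_0+p)}\Big(\sum_j\gamma_jf_{t_j+k+p-v}\Big)^2\le\|h^{v,i}(\gamma)\|_2^2 .
\]
By condition (iii),
\[
\|f-f^s\|_2^2=\sum_k(1-s^k)^2f_k^2\le(1-s)\sum_kkf_k^2\le C\,\frac{\log T}{T}.
\]
Projecting every entry of $\phi$ on $K_\Theta$ yields an exponential polynomial of order $\deg\Theta$, by Lemma \ref{lem:model}. By \eqref{eq:small}, its squared distance to $\phi$ is at most $C(\mathcal R+\log T/T)$. \qed

\subsection{Proof of Proposition \ref{prop:real}}\label{pf:real}
Take $\tilde\phi\in\mathcal E_q$ with $\|\tilde\phi-\phi\|_2\le2\varepsilon$. For a constant $K_1\ge1$ to be chosen, put
\begin{equation}\label{eq:damp}
\sigma=K_1\varepsilon^2,\qquad \bar\phi_k^{(t)}=e^{-2\sigma k}\tilde\phi_k^{(t)},\qquad
\bar\mu_t=\mu_t+\sum_k(\phi_k^{(t)}-\bar\phi_k^{(t)})\,\E Y_{t-k}.
\end{equation}
Then $\bar\phi\in\mathcal E_q$ and $\E X_t(\theta)=\E X_t$. As in Step 6 above, $\|\bar\phi-\phi\|_2\le2\varepsilon+C\sqrt\sigma$. Hence $D(\theta)^2\le CK_1\varepsilon^2$, by \eqref{eq:KD}. Let $W_k=e^{-\sigma k}\sum_v|\tilde\phi_k^{(v)}-\phi_k^{(v)}|$. Then, using Cauchy--Schwarz for the second bound,
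\begin{equation}\label{eq:l1}
e^{\sigma k}|\bar\phi_k^{(t)}|\preceq|\phi_k^{(t)}|+W_k,\qquad \|W\|_1\le C\varepsilon\sigma^{-1/2}=CK_1^{-1/2}.
\end{equation}
By continuity of the spectral radius, we can fix $K_1$ so that $\bar A_k=A_k+LW_k$ satisfies $\rho(\sum_k\bar A_k)\le1-c$. This proves the first claim.

For the second claim, we have
\[
\E|Y_t-\bar Y_t|\preceq L\,\E|X_t-X_t(\theta)|+\sum_k\bar A_k\,\E|Y_{t-k}-\bar Y_{t-k}| .
\]
Take the componentwise supremum over $t$, and multiply by the nonnegative matrix $(I-\sum_k\bar A_k)^{-1}$, whose norm is at most $C$.

For the third claim, represent $\tilde\phi$ as in Lemma \ref{lem:model}, with $\|M\|_{\rm op}\le1$, $\|b\|_2\le1$ and $\|G\|_2\le C$. The state of $\bar\phi$ obeys $\xi_{t+1}=e^{-2\sigma}(M\xi_t+bY_t^\top)$, so $\E\|\xi_t\|_2\le C\varepsilon^{-2}$. Let $S_t$ follow the same recursion, with the initial state $\xi_0$ and each update rounded entrywise to $\zeta\Z$, where $\zeta=\varepsilon^3/\sqrt q$. Then
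\[
\|S_t-\xi_t\|_2\le\frac{\zeta\sqrt{qd}}{1-e^{-2\sigma}}\le C\varepsilon .
\]
The Poisson forecast computed from $S_t$ therefore has excess loss at most $C\varepsilon^2$. Each of the $qd$ entries of $S_t/\zeta$ is an integer with expected modulus at most $C\sqrt q\,\varepsilon^{-5}$, and so has entropy at most $C\log(q/\varepsilon)$. \qed

\subsection{Proof of Proposition \ref{prop:ex}}\label{pf:ex}
\emph{1.} Let $\Theta$ have a zero of multiplicity $m$ at each of the points $x_l=1-2^{-l}$, $0\le l<m$. Its degree is $m^2$. For $x\in[x_l,x_{l+1}]$ we have $(x-x_l)/(1-x_lx)\le1/2$, so $|\Theta(x)|\le2^{-m}$ on $[0,1-2^{-m}]$. By \eqref{eq:dist}, the sequence $(x^{k-1})_{k\ge1}$ is at distance $|\Theta(x)|(1-x^2)^{-1/2}$ from $K_\Theta$. This distance is at most $2^{-m/2}/(1-x)$, both for $x\le1-2^{-m}$ and for larger $x$. Integrating against $|\nu|$ gives $\delta_{m^2}\le C2^{-m/2}$.

\emph{2.} The span is $K_\Theta$, where $\Theta$ has the zeros $x_m=e^{-(2m+1)/\tau}$, $1\le m\le q$. We have
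\[
z^{-q}\Theta(z)=\prod_{m=1}^q\frac{1-x_m/z}{1-x_mz}=\sum_{l\ge-q}w_lz^l .
\]
Since $\sum_mx_m<\infty$, this function is bounded on the annulus $x_1^{1/2}\le|z|\le x_1^{-1/2}$, uniformly in $q$. Hence $|w_l|\le C_\tau x_1^{|l|/2}$, and $\sum_lw_l=\Theta(1)=1$. It follows that $\sum_lw_l\phi_{k+q+l}=\phi_{k+q}(1+O(1/q))$, uniformly in $k\ge1$. Formula \eqref{eq:dist} gives the claim.

\emph{3.} The signs satisfy $|\sum_{k=1}^m\epsilon_kz^k|\le5\sqrt m$ for all $m$ and $|z|=1$ \cite{Rudin}. By Abel summation, the Hankel matrix $H=(\phi_{m+i+j})_{1\le i,j\le m}$ has
\[
\|H\|_{\rm op}\le\sup_{|z|=1}\Big|\sum_{m<k\le3m}\phi_kz^k\Big|\le Cm^{1/2-\alpha},
\]
while $\|H\|_2^2\ge cm^{2-2\alpha}$. The corresponding matrix $\bar H$ of a kernel $\bar\phi\in\mathcal E_q$ has rank at most $q$. By the Eckart--Young theorem,
\[
m\|\phi-\bar\phi\|_2^2\ge\|H-\bar H\|_2^2\ge\|H\|_2^2-q\|H\|_{\rm op}^2\ge m^{1-2\alpha}(cm-Cq).
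\]
Taking for $m$ a large multiple of $q$ gives $\delta_q\ge cq^{1/2-\alpha}$, and truncation gives the reverse bound. Corollary \ref{cor} then yields the lower bound on $B(\varepsilon)$. For the upper bound, store the last $m$ counts and replace the older ones by their mean. The memory is at most $Cm$, and by \eqref{eq:KD} the excess loss is at most $Cm^{1-2\alpha}$. \qed

\subsection{Proof of Theorem \ref{thm:mle}}\label{pf:mle}
We follow the minimum complexity argument of Barron and Cover \cite{BC}. Lemmas \ref{lem:conc} and \ref{lem:var} are used to pass from an empirical Hellinger distance to $D$.

\paragraph{Step 1: a single parameter.}
Let $\theta$ be any parameter with $\|\theta\|_1\le K$, so that $D=D(\theta)\le C$. With sums over $n<t\le2n$ and over the nodes, whose index we omit, put
\begin{gather*}
\Lambda(\theta)=\sum\Big(Y_t\log\frac{\lambda_t(\theta)}{\lambda_t}-\lambda_t(\theta)+\lambda_t\Big),\\
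\mathcal H=\sum\big(\sqrt{\lambda_t(\theta)}-\sqrt{\lambda_t}\big)^2,\qquad
F=\sum\big|e^{-\lambda_t(\theta)}-e^{-\lambda_t}\big| .
\end{gather*}
Successive conditioning gives $\E e^{(\Lambda(\theta)+\mathcal H)/2}=1$, and hence
\begin{equation}\label{eq:hell}
\Pp\big(\Lambda(\theta)+\mathcal H>2x\big)\le e^{-x}\qquad(x\ge0).
\end{equation}

Suppose that $D>0$. Choose $v,i$ such that $Z=X_v^{(i)}(\theta)-X_v^{(i)}$ has $\E Z^2\ge D^2/(pd)$. By \eqref{eq:L4} and Lemma \ref{lem:var}, $\|Z\|_{L^4}\le C\|Z\|_{L^2}$. The Paley--Zygmund inequality gives $\Pp(|Z|\ge cD)\ge c_1$ for a constant $c_1>0$. Let $I\subset J$ be a compact interval that contains each $X_t^{(i)}$ with probability at least $1-c_1/2$. By conditions (i) and (iv),
\[
|e^{-\psi(x+z)}-e^{-\psi(x)}|\ge c\min(|z|,1)\qquad\text{for }x\in I,\ z\in\R .
\]
At least $n/(2p)$ of the times in the sum have season $v$, so $\E F\ge cnD$.

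The function $F$ has coefficients $a$ with $\|a\|_\infty\le C$ and $\|a\|_1\le Cn$, and hence $\|a\|_2^2\le Cn$. By \eqref{eq:tail}, $\Pp(F\le\E F/2)\le e^{-cnD^2}$. As $x\mapsto e^{-x^2}$ is $1$-Lipschitz, we also have $F^2\le nd\,\mathcal H$. So there is $c_2>0$ such that $\mathcal H\ge c_2nD^2$ with probability at least $1-e^{-c_2nD^2}$. By distinguishing whether $c_2nD^2\le x$ or not, we see that $c_2nD^2\le\mathcal H+x$ with probability at least $1-e^{-x}$. This is also true if $D=0$. With \eqref{eq:hell}, we obtain
\begin{equation}\label{eq:one}
\Pp\big(c_2nD(\theta)^2+\Lambda(\theta)>3x\big)\le2e^{-x}\qquad(x\ge0).
\end{equation}

\paragraph{Step 2: discretisation.}
Let $q\le n$ and $\theta\in\Gamma_q$. By Lemma \ref{lem:model}, each entry of $\bar\phi$ is a combination of the functions \eqref{eq:TM}. The zeros $x_1,\dots,x_q$ are common to all entries, and the coefficients have modulus at most $K\le n$. Thus $\theta$ is described by at most $5pd^2q$ real numbers in $[-n,n]$.

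On the circle $|z|=1-1/n$ we have $|1-\bar xz|\ge1/n$ for $|x|<1$. There, each Blaschke factor is bounded by $1$ and is $2n$-Lipschitz in its zero. Also, $\sqrt{1-|x|^2}$ is $\frac12$-H\"older in $x$. Changing all the describing numbers by at most $\zeta\le1$ therefore changes each entry by at most $Cn^5\sqrt\zeta$ on this circle. By Cauchy's formula, its first $n$ Taylor coefficients change by at most $Cn^6\sqrt\zeta$ in $\ell^1$. The lags beyond $n$ have total mass at most $Kn^{-3}$, by the definition of $\Gamma_q$.

Use cells of side $\zeta=n^{-16}$. Pick one element of $\Gamma_q$ in each cell that contains one, and truncate its kernel at lag $n$. This gives a set $\mathcal N_q$ of parameters of $\ell^1$ norm at most $K$, with
\[
\log|\mathcal N_q|\le C_0\,pd^2q\log n
\]
for a universal constant $C_0$. Each $\theta\in\Gamma_q$ has a point $\theta'\in\mathcal N_q$ with $\|\theta-\theta'\|_1\le Cn^{-2}$. We choose $\kappa_0$ so that $\kappa q\log n\ge3(\log|\mathcal N_q|+q)$.

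For $t>n$, the intensity $\lambda_t(\theta')$ involves only observed counts. Let $Y^*=\max_{1\le t\le2n}\|Y_t\|_\infty$, and let $L_n^0$ be the log-likelihood formed with the true intensities $\lambda_t$. Condition (i) gives, uniformly in $q$ and $\theta$,
\begin{equation}\label{eq:disc}
|L_n(\theta)-L_n^0-\Lambda(\theta')|\le\Xi:=Cn^{-1}(1+Y^*)^2,\qquad |D(\theta)-D(\theta')|\le Cn^{-2}.
\end{equation}
Since the counts have bounded second moments, $\E\,\Xi\le C$.

\paragraph{Step 3: the oracle inequality.}
By \eqref{eq:one} and a union bound, the variable
\[
\Omega=\max_{q\le n}\ \max_{\theta'\in\mathcal N_q}\big\{c_2nD(\theta')^2+\Lambda(\theta')-\kappa q\log n\big\}
\]
satisfies $\Pp(\Omega>3x)\le2e^{-x}$ for $x\geq0$. So its positive part has expectation at most $6$. Fix $q\le n$ and $\theta\in\Gamma_q$. By the definition of the estimator and by \eqref{eq:disc},
\[
c_2nD(\hat\theta')^2\le\Omega-\Lambda(\hat\theta')+\kappa\hat q\log n\le\Omega-\Lambda(\theta')+\kappa q\log n+2\Xi+1 .
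\]
The quantity $-\E\Lambda(\theta')$ is a sum of $n$ expected relative entropies, and is at most $CnD(\theta')^2$. Taking expectations gives
\[
\E D(\hat\theta)^2\le C\Big(D(\theta)^2+\frac{q\log n}{n}\Big).
\]
With \eqref{eq:KD}, this is the first inequality in \eqref{eq:oracle}. The argument is unchanged for subsets of the $\Gamma_q$.

For the second inequality, fix $q\ge1$ and put $\varepsilon^2=\delta_q^2+3q\log n/n$. Let $\theta$ be given by \eqref{eq:damp}. Since $\sigma\ge3\log n/n$, the bounds \eqref{eq:l1} give
\[
\|\bar\mu\|_1+\sum_kn^{3k/n}\|\bar\phi_k\|_1\le\|\mu\|_1+\|\phi\|_1+CK_1^{-1/2}+C\sum_k(1-e^{-2\sigma k})\|A_k\|_1 .
\]
We can fix $K_1$ large, and then $\varepsilon_0\le1/2$ small, so that the right side is at most $K$ whenever $\varepsilon\le\varepsilon_0$. In that case $q\le n$, $\theta\in\Gamma_q$ and $D(\theta)^2\le C\varepsilon^2$, as required. If $\varepsilon>\varepsilon_0$, it suffices to use the parameter $0\in\Gamma_1$. Finally, \eqref{eq:compete} follows from \eqref{eq:oracle} and Theorem \ref{thm:main}. \qed

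\section{Preliminary lemmas and proofs}\label{app:lemmas}
Assumption \ref{ass} is in force throughout. We write $\pi_\lambda$ for the Poisson mass function, and we use the identity
\begin{equation}\label{eq:chi}
\sum_{m\ge0}\frac{\pi_{\lambda'}(m)\pi_{\lambda''}(m)}{\pi_\lambda(m)}=\exp\Big(\frac{(\lambda'-\lambda)(\lambda''-\lambda)}{\lambda}\Big).
\end{equation}
Let $R=\sum_{m\ge0}A^{*m}$, where $*$ denotes convolution and $R_0=I$. This sequence is summable by condition (ii). We say that a function $F$ of the counts \emph{has coefficients} $a=(a_t)_{t\in\Z}$ if $a_t\in\R_+^d$, $\|a\|_1<\infty$ and
\[
|F(y)-F(y')|\le\sum_t\langle a_t,|y_t-y'_t|\rangle .
\]
We then put $\hat a_s=\sum_{k\ge0}R_k^\top a_{s+k}$. This sequence satisfies $\hat a_s=a_s+\sum_{k\ge1}A_k^\top\hat a_{s+k}$ and $\|\hat a\|_r\le C\|a\|_r$ for $1\le r\le\infty$.

\begin{Lemma}\label{lem:conc}
\begin{enumerate}
\item $\sum_kk\|R_k\|_2^2<\infty$.
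\item If $F$ has coefficients $a$ and depends only on the counts before some finite time, then $\E[F\mid Y_s,\,s\le t]$ has coefficients $(\hat a_s)_{s\le t}$.
\item There is $a_*>0$ such that $\log\E e^{F-\E F}\le C\|a\|_2^2$ whenever $F$ has coefficients $a$ with $\|a\|_\infty\le a_*$.
\end{enumerate}
Consequently, for every $F$ with coefficients $a$ and every $x>0$,
\begin{gather}
\|F-\E F\|_{L^4}\le C\|a\|_2,\label{eq:L4}\\
\Pp(F\le\E F-x)\le\exp\big(-c\min(x^2/\|a\|_2^2,\ x/\|a\|_\infty)\big).\label{eq:tail}
\end{gather}
\end{Lemma}
\begin{proof}
\emph{1.} Put $A'_k=\sqrt kA_k$. Subadditivity of the square root gives $\sqrt kR_k\preceq(R*A'*R)_k$. The right side is in $\ell^2$, by Young's inequality and condition (iii).

\emph{2.} Let $F_t$ denote the conditional expectation. We show by backward induction on $t$ that $F_t$ has coefficient $a_s+\sum_{t'>t}A_{t'-s}^\top\hat a_{t'}\preceq\hat a_s$ in $y_s$, for $s\le t$. This is clear for large $t$. If it holds at time $t$, then the coefficient in $y_t$ is $\hat a_t$. Moreover, for two histories $y$ and $y'$,
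\[
\E|N_t(\lambda_t(y))-N_t(\lambda_t(y'))|\preceq\sum_{s<t}A_{t-s}|y_s-y_s'| .
\]
Integrating out $y_t$ thus adds $A_{t-s}^\top\hat a_t$ to the coefficient in $y_s$, which gives the claim at time $t-1$.

\emph{3.} Let $Z$ be Poisson with mean $\lambda$, and let $f$ have increments bounded by $x\le1$. Then
\[
\log\E e^{f(Z)-\E f(Z)}\le\lambda(e^x-1-x)\le\lambda x^2 .
\]
This standard bound follows by approximating $Z$ by a sum of $m$ Bernoulli variables of mean $\lambda/m$. Each martingale increment then has conditional exponential moment at most $\exp(\frac\lambda m(e^x-1-x))$.

Consider first the process started from an empty history at time $-n$, and functions $F$ of the counts in $[-n,n]$. Put $Z_F=4\sum_{|t|\le n}\sum_i(\hat a_t^{(i)})^2\lambda_t^{(i)}$. If $a_*$ is small, then part 2 and the bound above, applied to one count after another, give $\E e^{2(F-\E F)-Z_F}\le1$. By Cauchy--Schwarz,
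\[
\log\E e^{F-\E F}\le\tfrac12\,\E Z_F+\tfrac12\log\E e^{Z_F-\E Z_F}.
\]
Here $\E Z_F\le C\|a\|_2^2$. The function $Z_F$ has coefficients $a'$ with $\|a'\|_r\le C\|a\|_\infty\|a\|_r\le\|a\|_r$ for $r=2,\infty$, provided that $a_*$ is small.

Let $C_n$ be the best constant in part 3 for this finite process. It is finite, because there are finitely many counts and, by successive conditioning, they have exponential moments of all orders. We have just shown that $C_n\le C+C_n/2$, so $C_n\le2C$. For a general $F$, evaluate $F$ on the finite process padded with zeros, and let $n\to\infty$. These variables converge to $F(Y)$ in $L^1$, and Fatou's lemma applies.

Finally, \eqref{eq:L4} follows by applying part 3 to $\pm a_*F/\|a\|_2$, and \eqref{eq:tail} is Chernoff's bound.
\end{proof}

The next proof is an argument of Chapman--Robbins type \cite{CR}.

\begin{Lemma}\label{lem:var}
There is $c_0>0$ such that $\Var\big(\sum_t\langle h_t,Y_t\rangle\big)\ge c_0\|h\|_2^2$ for every summable real array $h$.
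\end{Lemma}
\begin{proof}
By \eqref{eq:L4}, we may suppose that $h$ is supported in a finite time interval. It is enough to bound the variance conditionally on the counts before this interval. Let $P$ be the conditional mass function of the counts in the interval. For a site $j=(t,i)$, put $\varrho_j=P(Y-\mathbf e_j)/P(Y)$. Then $\E[\varrho_jf(Y)]=\E f(Y+\mathbf e_j)$. In particular $\E\varrho_j=1$ and $\Cov(Y_l,\varrho_j)=\mathbf 1_{\{l=j\}}$.

Let $\lambda_l^j$ be the intensity at the site $l$ computed from $Y-\mathbf e_j$. For $l=(t',i')$, put $\mathsf A_{lj}=(A_{t'-t})_{i'i}$ if $t'>t$ and $\mathsf A_{lj}=0$ otherwise. Then $|\lambda_l^j-\lambda_l|\le\mathsf A_{lj}$, and
\[
\varrho_j=\frac{Y_j}{\lambda_j}\prod_{l\ne j}\frac{\pi_{\lambda_l^j}(Y_l)}{\pi_{\lambda_l}(Y_l)} .
\]
Order the sites chronologically, and consider the factor of $\varrho_j\varrho_{j'}$ that belongs to the site $l$. By \eqref{eq:chi} and a direct computation, its conditional expectation given the earlier sites is
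\[
\begin{cases}
\exp\big((\lambda_l^j-\lambda_l)(\lambda_l^{j'}-\lambda_l)/\lambda_l\big)&\text{if }l\notin\{j,j'\},\\
\lambda_l^{j'}/\lambda_l&\text{if }l=j\ne j'\ \text{(and symmetrically)},\\
1+1/\lambda_l&\text{if }l=j=j'.
\end{cases}
\]
All the factors are nonnegative, and these conditional expectations have deterministic upper and lower bounds. Therefore
\[
\big|\log\E[\varrho_j\varrho_{j'}]\big|\le\psi_0^{-1}\big(I+\mathsf A+\mathsf A^\top+\mathsf A^\top\mathsf A\big)_{jj'} .
\]
The matrix on the right has bounded row sums. The covariance matrix of $\varrho$, whose entries are $\E[\varrho_j\varrho_{j'}]-1$, thus has operator norm at most $C$. By Cauchy--Schwarz,
\[
\|h\|_2^2=\Cov\big(\langle h,Y\rangle,\langle h,\varrho\rangle\big)\le C\|h\|_2\sqrt{\Var\langle h,Y\rangle}.\qedhere
\]
\end{proof}

The following is a version of Chang's lemma for dependent, unbounded counts. See \cite{IMR} for an entropy proof in the case of independent bits.

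\begin{Lemma}\label{lem:info}
Let $y$ be distributed as $(Y_{-k})_{k\ge1}$, and let $\mathcal S$ be a random element with $\mathrm I(y;\mathcal S)\le B$. There is a subspace $V\subset\ell^2$ with $\dim V\le CB$ such that
\[
\Var\big(\E[\langle h,y\rangle\mid\mathcal S]\big)\le\frac{c_0}{2}\|h\|_2^2\qquad\text{for all summable }h\perp V.
\]
\end{Lemma}
\begin{proof}
By \eqref{eq:L4}, the left side extends to a bounded nonnegative quadratic form on $\ell^2$. Let $V$ be its spectral subspace for the interval $(c_0/2,\infty)$. Only the dimension bound needs a proof.

Suppose that $\dim V\ge r$. By approximation, there is an $r$-dimensional space of finitely supported arrays on which the form is at least $\frac{c_0}3\|h\|_2^2$. Let $\Pi$ be the orthogonal projection on this space. Put $m=\E[y-\E y\mid\mathcal S]$ and $z=\Pi m$. Then $\E\|z\|_2^2\ge c_0r/3$ and $\langle z,m\rangle=\|z\|_2^2$. By Jensen's inequality and \eqref{eq:L4}, the coordinates satisfy $\|z_j\|_{L^4}\le C\|\Pi\mathbf e_j\|_2$ and $\|m_j\|_{L^2}\le C$.

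Put $z'_j=z_j\mathbf 1_{\{|z_j|\le K_2\}}$. Since $\sum_j\|\Pi\mathbf e_j\|_2^2=r$,
\[
\E\langle z-z',m\rangle\le\frac1{K_2}\sum_j\E\big[z_j^2|m_j|\big]\le\frac{Cr}{K_2}.
\]
For a large constant $K_2$ we thus have $\E\langle z',m\rangle\ge\frac12\E\|z\|_2^2$.

Let $0<\eta\le a_*/K_2$. For each value of $\mathcal S$, apply the Donsker--Varadhan inequality to the conditional law of $y$, relative to its unconditional law, with the linear function $\eta\langle z',y-\E y\rangle$. Part 3 of Lemma \ref{lem:conc} bounds the exponential moment. Averaging over $\mathcal S$ gives
\[
\frac\eta2\,\E\|z\|_2^2\le\eta\,\E\langle z',m\rangle\le B+C\eta^2\,\E\|z\|_2^2 .
\]
Choosing for $\eta$ a small constant yields $r\le CB$.
\end{proof}

We end with some standard facts on model spaces, for which we refer to \cite{GMR}. We identify $(f_k)_{k\ge1}\in\ell^2$ with the function $\sum_kf_kz^{k-1}$ in the Hardy space $H^2$. Let
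\[
\Theta(z)=\pm\prod_{m=1}^q\frac{z-x_m}{1-\bar x_mz}=\sum_{l\ge0}\Theta_lz^l,\qquad|x_m|<1,
\]
be a Blaschke product with real coefficients. The space $K_\Theta=H^2\ominus\Theta H^2$ consists of the functions $P(z)/\prod_m(1-\bar x_mz)$ with $\deg P<q$. It is invariant under the backward shift and under conjugation of the coefficients. It has the orthonormal Takenaka--Malmquist basis
\begin{equation}\label{eq:TM}
\frac{\sqrt{1-|x_m|^2}}{1-\bar x_mz}\prod_{l<m}\frac{z-x_l}{1-\bar x_lz},\qquad1\le m\le q .
\end{equation}
The functions $z^k\Theta$, $k\ge0$, form an orthonormal basis of $\Theta H^2$. So for a real sequence $f$,
\begin{equation}\label{eq:dist}
\dist(f,K_\Theta)^2=\sum_{k\ge1}\Big(\sum_{l\ge0}\Theta_lf_{k+l}\Big)^2 .
\end{equation}

\begin{Lemma}\label{lem:model}
A real periodic kernel $\bar\phi$ belongs to $\mathcal E_q$ if and only if all its entries belong to one space $K_\Theta$, where $\Theta$ is a real Blaschke product of degree $q$. In that case \eqref{eq:exp} holds with $\|M\|_{\rm op}\le1$, $\|b\|_2\le1$ and $\|G\|_2=\|\bar\phi\|_2$.
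\end{Lemma}
\begin{proof}
The components of $(I-zM)^{-1}b$ are polynomials of degree less than $q$ divided by $\det(I-zM)$. They therefore lie in $K_\Theta$, where the zeros of $\Theta$ are the eigenvalues of $M$.

Conversely, take a real orthonormal basis $f^{(1)},\dots,f^{(q)}$ of $K_\Theta$, and put $\mathbf f_k=(f_k^{(m)})_{m\le q}$. The backward shift restricted to $K_\Theta$ is a contraction whose powers tend to $0$. Hence $\mathbf f_{k+1}=M\mathbf f_k$ for a real matrix $M$ with $\|M\|_{\rm op}\le1$ and $\rho(M)<1$. Take $b=\mathbf f_1$, which has norm at most $1$ by Bessel's inequality, and expand the entries of $\bar\phi$ in this basis.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AAK} V. M. Adamyan, D. Z. Arov and M. G. Krein. Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem. \emph{Mat. Sb.} 86, 1971.
\bibitem{AY} J. D. Andersson and A. Yehudayoff. On the space complexity of online convolution. arXiv:2505.00181, 2025.
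\bibitem{AF} M. Armillotta and K. Fokianos. Count network autoregression. \emph{J. Time Series Anal.} 45, 2024.
\bibitem{ALR} J. Aubert, L. Leh\'ericy and P. Reynaud-Bouret. General oracle inequalities for a penalized log-likelihood criterion based on non-stationary data. arXiv:2405.10582, 2024.
\bibitem{BS} L. Baratchart and F. Seyfert. An $L^p$ analog to AAK theory for $p\ge2$. \emph{J. Funct. Anal.} 191, 2002.
\bibitem{BC} A. R. Barron and T. M. Cover. Minimum complexity density estimation. \emph{IEEE Trans. Inform. Theory} 37, 1991.
\bibitem{BM} G. Beylkin and L. Monz\'on. Approximation by exponential sums revisited. \emph{Appl. Comput. Harmon. Anal.} 28, 2010.
\bibitem{BMY} T. R. Bielecki, T. Mastrolia and H. Yan. Continuous-time reinforcement learning for controlled Hawkes jump-diffusions. arXiv:2608.19151, 2026.
\bibitem{CR} D. G. Chapman and H. Robbins. Minimum variance estimation without regularity assumptions. \emph{Ann. Math. Statist.} 22, 1951.
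\bibitem{CGT} F. Creutzig, A. Globerson and N. Tishby. Past-future information bottleneck in dynamical systems. \emph{Phys. Rev. E} 79, 2009.
\bibitem{DT} Z. M. Debaly and L. Truquet. A note on the stability of multivariate non-linear time series with an application to time series of counts. \emph{Statist. Probab. Lett.} 179, 2021.
\bibitem{DDM} R. Douc, P. Doukhan and E. Moulines. Ergodicity of observation-driven time series models and consistency of the maximum likelihood estimator. \emph{Stochastic Process. Appl.} 123, 2013.
\bibitem{DFT} P. Doukhan, K. Fokianos and D. Tj{\o}stheim. On weak dependence conditions for Poisson autoregressions. \emph{Statist. Probab. Lett.} 82, 2012.
\bibitem{FM} P. Feng and C. Meng. Recursive memory for prediction and generation. arXiv:2611.13760, 2026.
\bibitem{FLO} R. Ferland, A. Latour and D. Oraichi. Integer-valued GARCH process. \emph{J. Time Series Anal.} 27, 2006.
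\bibitem{FiMi} S. D. Fisher and C. A. Micchelli. The $n$-width of sets of analytic functions. \emph{Duke Math. J.} 47, 1980.
\bibitem{FRT} K. Fokianos, A. Rahbek and D. Tj{\o}stheim. Poisson autoregression. \emph{J. Amer. Statist. Assoc.} 104, 2009.
\bibitem{GMR} S. R. Garcia, J. Mashreghi and W. T. Ross. \emph{Introduction to Model Spaces and their Operators}. Cambridge University Press, 2016.
\bibitem{IMR} R. Impagliazzo, C. Moore and A. Russell. An entropic proof of Chang's inequality. \emph{SIAM J. Discrete Math.} 28, 2014.
\bibitem{KCV} M. Khabou, E. A. K. Cohen and A. E. D. Veraart. The Markov approximation of the periodic multivariate Poisson autoregression. arXiv:2504.02649, 2025.
\bibitem{LNW} Y. Li, H. L. Nguyen and D. P. Woodruff. Turnstile streaming algorithms might as well be linear sketches. \emph{Proc. STOC}, 2014.
\bibitem{Newman} D. J. Newman. Rational approximation to $|x|$. \emph{Michigan Math. J.} 11, 1964.
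\bibitem{RS} P. Reynaud-Bouret and S. Schbath. Adaptive estimation for Hawkes processes; application to genome analysis. \emph{Ann. Statist.} 38, 2010.
\bibitem{Rudin} W. Rudin. Some theorems on Fourier coefficients. \emph{Proc. Amer. Math. Soc.} 10, 1959.
\bibitem{Song} Y. Song. The cost of long memory: state, context, and stability complexity in sequence models. arXiv:2610.08816, 2026.
\end{thebibliography}
\end{document}
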